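\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\beta\mathbb{N}}
\newcommand{\bZ}{\beta\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Finite subsemigroups of $\bN$]{Finite subsemigroups of $\bN$ via topological dynamics, with an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelenyuk proved that $(\bN,+)$ contains no nontrivial finite group. We prove a converse: a finite semigroup is a homomorphic image of a finite subsemigroup of $\bN$ if and only if all its subgroups are trivial. If such a semigroup is unambiguous, then it embeds in $\bN$. The proof realizes these semigroups by endomorphisms of extensions of the universal minimal system. As an application, we obtain a finite sums theorem in which the colours follow a prescribed multiplication table.
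\end{abstract}

\subjclass[2020]{Primary 54D80; Secondary 37B05, 20M10, 05D10}
\keywords{Stone--\v{C}ech compactification, aperiodic semigroup, universal minimal system, finite sums}

\maketitle

\section{Introduction}

We write $\N$ for the positive integers and $\Z$ for the integers. The Stone--\v{C}ech compactification $\bN$ carries its usual addition, and $\N^*=\bN\setminus\N$. Our general reference is \cite{HS12}. We begin with the theorem that connects the algebra of $\bN$ with combinatorics.

\begin{thm}[Hindman]
For every finite colouring of $\N$ there is a sequence $\{x_n\}_{n=1}^\infty$ in $\N$ such that all sums $x_{n_1}+\dots+x_{n_k}$ with $n_1<\dots<n_k$ have the same colour.
\end{thm}

The proof of Galvin and Glazer deduces this from a solution of $p+p=p$ in $\bN$. Solutions with further properties give the central sets, quasi-central sets, D-sets and C-sets. Li \cite{L12} developed a general dictionary between such idempotents and recurrence in dynamical systems, and used it to characterize C-sets and to solve Rado systems in them.

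The equation $p+p=p$ is the multiplication table of the one-element semigroup. It is a long-standing problem to decide which other finite multiplication tables can be solved in $\bN$. The basic restriction is the following.

\begin{thm}[Zelenyuk \cite{Z97}]\label{thm:zel}
Every finite subgroup of $\bN$ is trivial.
\end{thm}

For many years all known finite subsemigroups of $\bN$ consisted of idempotents. Recall that a \emph{rectangular band} is a set $I\times\Lambda$ with the product $(i,\lambda)(i',\lambda')=(i,\lambda')$.

\begin{thm}[\cite{Z01,HSZ03}]\label{thm:band}
Every finite rectangular band embeds in $\bN$.
\end{thm}

Whether an element other than an idempotent can generate a finite subsemigroup was an old question, tied to the existence of nontrivial continuous homomorphisms from $\bN$ to $\N^*$ \cite{S92}. It was answered by Zelenyuk.

\begin{thm}[\cite{Z21a,Z22}]\label{thm:cyclic}
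For every $m\in\N$ there is $p\in\bN$ generating a semigroup of exactly $m$ elements.
\end{thm}

Further families of examples, with consequences in Ramsey theory, appear in \cite{Z21b}.

A finite semigroup is \emph{aperiodic} if all its subgroups are trivial. Equivalently, it satisfies $s^n=s^{n+1}$ for some $n$. Our main result says that, up to homomorphic images, Theorem \ref{thm:zel} is the only restriction.

\begin{thm}\label{thm:main}
A finite semigroup is a homomorphic image of a finite subsemigroup of $\bN$ if and only if it is aperiodic.
\end{thm}

For a large class we obtain an actual embedding. A semigroup is \emph{$\gL$-unambiguous} if any two of its principal left ideals are nested or disjoint. It is \emph{$\gR$-unambiguous} if the same holds for principal right ideals, and \emph{unambiguous} if it has both properties \cite{B84}.

\begin{thm}\label{thm:embed}
Every finite aperiodic unambiguous semigroup embeds in $\N^*$.
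\end{thm}

Rectangular bands and finite monogenic semigroups are unambiguous, so Theorems \ref{thm:band} and \ref{thm:cyclic} are special cases. A semigroup $S$ is \emph{regular} if $s\in sSs$ for all $s\in S$.

\begin{cor}\label{cor:regular}
A finite regular $\gR$-unambiguous semigroup embeds in $\bN$ if and only if it is aperiodic and $\gL$-unambiguous.
\end{cor}

We also show that neither half of unambiguity can be omitted from Theorem \ref{thm:embed}. We do not classify all finite subsemigroups of $\bN$ up to isomorphism.

Every member of every ultrafilter that we construct is piecewise syndetic. This gives the following application. For the one-element semigroup it is the familiar common extension of the theorems of Hindman and van der Waerden.

\begin{thm}\label{thm:ramsey}
Let $S$ be a finite aperiodic unambiguous semigroup. There is a partition $\N=\bigcup_{s\in S}A_s$ with the following property. For every finite colouring of $\N$ there are monochromatic sets $C_s\subset A_s$ and $n$-term arithmetic progressions $P_{s,n}$ $(s\in S$, $n\in\N)$ such that
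\[
P_{s_1,n_1}+\dots+P_{s_k,n_k}\subset C_{s_1\cdots s_k}
\]
for all $k\geq1$, $s_1,\dots,s_k\in S$ and $n_1<\dots<n_k$.

Moreover, every finite aperiodic semigroup is a homomorphic image of a finite semigroup that admits such a partition.
\end{thm}

As in \cite{L12}, we translate algebra into dynamics, but we work with maps between systems rather than with single recurrent points. The endomorphisms of a left ideal $\bZ+e$, where $e$ is an idempotent, form a subsemigroup of $\bZ$. We find a class of systems, containing many such ideals, that is closed under fibre products over the universal minimal system and consists of transitive systems (Proposition \ref{prop:class}). This is the main new point. It allows us to prescribe finitely many products of endomorphisms at will.

Section 2 reduces the problem to iterated Rees matrix constructions. Section 3 collects the facts we need about left ideals of $\bZ$, and Section 4 treats fibre products. Theorems \ref{thm:main} and \ref{thm:embed} are proved in Section 5. Section 6 discusses obstructions to embedding, and Section 7 contains the application.

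\section{Finite semigroups}

Except in the proof of Proposition \ref{prop:sharp}, a product $fg$ of maps means ``first $f$, then $g$''. The symbol $\circ$ has its usual meaning.

For a semigroup $S$, let $S^1$ be $S$ with a new identity adjoined. For $s,t\in S^1$ write $s\leq_\gL t$, $s\leq_\gR t$ and $s\leq_\gJ t$ if $s\in S^1t$, $s\in tS^1$ and $s\in S^1tS^1$, respectively. The associated equivalence relations are Green's relations $\gL$, $\gR$ and $\gJ$. The following facts about a finite semigroup are standard \cite[Appendix A]{RS09}.
\begin{enumerate}
\item[(G1)] If $s\leq_\gR t$ and $s\,\gJ\,t$, then $s\,\gR\,t$. The same holds for $\gL$.
\item[(G2)] If $s\,\gJ\,t$, then there is $u$ with $s\,\gR\,u$ and $u\,\gL\,t$.
\item[(G3)] If $S$ is aperiodic, $s\,\gR\,t$ and $s\,\gL\,t$, then $s=t$.
\end{enumerate}

Let $N$ be a finite monoid, let $I,\Lambda$ be nonempty finite sets, and let $P:\Lambda\times I\to N$ be any map. The corresponding \emph{Rees extension} of $N$ is the monoid $(I\times N\times\Lambda)\cup\{1\}$ with
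\[
(i,n,\lambda)(i',n',\lambda')=(i,\,nP(\lambda,i')n',\,\lambda').
\]
An \emph{iterated Rees monoid} is a monoid obtained from the trivial monoid by finitely many Rees extensions.

The next proposition is a form of the synthesis theorem of Rhodes and Allen \cite{RA73}; for the role of unambiguity see Birget \cite{B84,B88}. We include a proof of the version we need. It uses the category of principal left ideals studied in \cite{CS15}.

\begin{prop}\label{prop:synthesis}
Every finite aperiodic semigroup $S$ is a homomorphic image of a subsemigroup of an iterated Rees monoid. If $S$ is unambiguous, then it embeds in an iterated Rees monoid.
\end{prop}

\begin{proof}
Choose representatives $r_0,\dots,r_h=1$ of the $\gJ$-classes of $S^1$, numbered so that $r_a\leq_\gJ r_b$ implies $a\leq b$. The \emph{index} of $t\in S^1$ is the number $a$ with $t\,\gJ\,r_a$. Put $Y_a=S^1r_a$.

An \emph{arrow} $f:Y_a\to Y_b$ is a map from $Y_a$ into $Y_b$ of the form $x\mapsto xs$ with $s\in S^1$. It is determined by its \emph{label} $f(r_a)$, and the possible labels are exactly the elements of $r_aS^1\cap S^1r_b$. Let $\C_j$ be the category of all arrows between $Y_0,\dots,Y_j$.

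If an arrow of $\C_j$ has a label of index $j$, then it goes from $Y_j$ to $Y_j$, and its label is $r_j$ by (G1) and (G3). Hence
\begin{equation}\label{eq:index}
\text{every arrow of $\C_j$ other than $\id_{Y_j}$ has a label of index less than $j$.}
\end{equation}
In particular, $\C_0$ has only one arrow.

\medskip
\textbf{Step 1: factoring arrows.} Fix $j\geq1$. From each $\gR$-class that is maximal among those strictly below $r_j$, choose an element $t_i$. By (G2) we may assume $t_i\,\gL\,r_{a(i)}$ for some $a(i)$, and $a(i)<j$ by (G1). Let $u_i:Y_j\to Y_{a(i)}$ be the arrow with label $t_i$. It is surjective.

An arrow $f:Y_j\to Y_b$ with label $t$ can be written as $u_if'$ if and only if $t\leq_\gR t_i$. Necessity is clear. If $t=t_is$, let $f'$ be right multiplication by $s$ on $Y_{a(i)}=S^1t_i$. The arrow $f'$ is unique because $u_i$ is surjective.

Similarly, from each $\gL$-class that is maximal among those strictly below $r_j$, choose $t'_\lambda$ with $t'_\lambda\,\gR\,r_{b(\lambda)}$, where $b(\lambda)<j$. Let $y_\lambda:Y_{b(\lambda)}\to Y_j$ have label $t'_\lambda$. Write $r_{b(\lambda)}=t'_\lambda s'$. Then $y_\lambda$ is a bijection onto $S^1t'_\lambda$, with inverse $x\mapsto xs'$. So an arrow into $Y_j$ with label $t$ can be written as $gy_\lambda$ if and only if $t\leq_\gL t'_\lambda$, and then $g$ is unique.

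Let $I$ and $\Lambda$ be the sets of these subscripts $i$ and $\lambda$, each with an extra symbol $*$. We read $u_*$ and $y_*$ as the identity arrow of whichever of $Y_0,\dots,Y_{j-1}$ is appropriate. By \eqref{eq:index}, every arrow $f\neq\id_{Y_j}$ of $\C_j$ has a factorization
\begin{equation}\label{eq:factor}
f=u_i\,g\,y_\lambda,\qquad i\in I,\quad \lambda\in\Lambda,\quad g\text{ an arrow of }\C_{j-1}.
\end{equation}
The arrow $\id_{Y_j}$ has none, since an arrow passing through some $Y_c$ with $c<j$ has a label of index less than $j$.

If $S$ is unambiguous, then a label lies $\gR$-below at most one $t_i$ and $\gL$-below at most one $t'_\lambda$. In that case the factorization \eqref{eq:factor} is unique.

\medskip
\textbf{Step 2: the induction.} We construct iterated Rees monoids $N_j$ and nonempty sets $\tau_j(f)\subset N_j$, one for each arrow $f$ of $\C_j$, such that:
\begin{enumerate}
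\item[(a)] $\tau_j(f)\tau_j(f')\subset\tau_j(ff')$ whenever $ff'$ is defined;
\item[(b)] $\tau_j(f)\cap\tau_j(f')=\emptyset$ if $f\neq f'$ have the same source and target;
\item[(c)] if $S$ is unambiguous, then every $\tau_j(f)$ is a singleton.
\end{enumerate}
For $j=0$ take the trivial monoid. Let $j\geq 1$. Choose $P(\lambda,i)\in\tau_{j-1}(y_\lambda u_i)$ when neither $\lambda$ nor $i$ is $*$, and put $P(\lambda,i)=1$ otherwise. Let $N_j$ be the resulting Rees extension of $N_{j-1}$. Set $\tau_j(\id_{Y_j})=\{1\}$, and for the other arrows set
\[
\tau_j(f)=\{(i,n,\lambda): f=u_igy_\lambda\text{ as in \eqref{eq:factor} and }n\in\tau_{j-1}(g)\}.
\]

Property (a) is trivial if one of the arrows is $\id_{Y_j}$. Otherwise let $f=u_igy_\lambda$ and $f'=u_{i'}g'y_{\lambda'}$ be composable. If the target of $f$ is $Y_j$, then
\[
ff'=u_i\,\bigl(g\,(y_\lambda u_{i'})\,g'\bigr)\,y_{\lambda'}
\quad\text{and}\quad P(\lambda,i')\in\tau_{j-1}(y_\lambda u_{i'}).
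\]
If not, then $\lambda=i'=*$, so $ff'=u_i(gg')y_{\lambda'}$ and $P(\lambda,i')=1$. In both cases (a) follows from (a) for $j-1$.

For (b), the subscripts $i,\lambda$ and the source and target of $f$ determine the source and target of $g$. Then $n$ determines $g$, and hence $f$. Property (c) follows from the uniqueness in Step 1.

Finally, the arrows from $Y_h=S^1$ to itself are the maps $f_s(x)=xs$, and they form a copy of $S^1$. By (a) and (b), the set $\bigcup_{s\in S}\tau_h(f_s)$ is a subsemigroup of $N_h$, and sending $\tau_h(f_s)$ to $s$ defines a homomorphism onto $S$. By (c) it is an isomorphism when $S$ is unambiguous.
\end{proof}

\section{Left ideals of $\bZ$ as dynamical systems}

A \emph{system} is a nonempty compact Hausdorff space $X$ with a homeomorphism, always denoted by $T$. A \emph{subsystem} is a nonempty closed set $Z$ with $TZ=Z$. A \emph{morphism} is a continuous map commuting with $T$, and a \emph{factor map} is a surjective morphism.

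A factor map $\pi:X\to Y$ is \emph{irreducible} if no proper subsystem of $X$ is mapped onto $Y$. Only invariant sets are tested in this definition. A composition of irreducible factor maps is irreducible.

The semigroup $\bZ$ acts on every system by $px=p\text{-}\lim_nT^nx$. We have $(p+q)x=p(qx)$, and morphisms commute with this action. The forward limit set $\omega(x)=\N^*x$ is a subsystem. Following \cite{L12}, we call $X$ \emph{recurrent transitive} if $\omega(x)=X$ for some $x$.

The space $\bZ$ is itself a system, with $Tq=1+q$, and the action of $p$ sends $q$ to $p+q$. Its subsystems are its closed left ideals, and $\N^*$ is one of them. The space $\bZ$ is \emph{extremally disconnected}: the closure of every open set is open. Equivalently, disjoint open sets have disjoint closures.

The next two lemmas are standard in nature. They provide a dynamical analogue of Gleason's projective cover \cite{G58}.

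\begin{lem}\label{lem:ideal}
Let $e\in\N^*$ be an idempotent and let $X=\bZ+e\subset\N^*$.
\begin{enumerate}
\item The space $X$ is extremally disconnected.
\item If $\pi:Y'\to Y$ is a factor map and $f:X\to Y$ is a morphism, then there is a morphism $f':X\to Y'$ with $\pi\circ f'=f$.
\item The map $f\mapsto f(e)$ is an injective homomorphism from the endomorphisms of $X$ into $(X,+)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $p+e=p$ for all $p\in X$.

(1) The map $p\mapsto p+e$ is a continuous retraction of $\bZ$ onto $X$. The preimages of two disjoint open subsets of $X$ have disjoint closures, and they contain the given sets.

(2) Choose $y\in Y'$ with $\pi(y)=f(e)$, and put $f'(p)=py$. Then $\pi(f'(p))=pf(e)=f(p+e)=f(p)$.

(3) An endomorphism satisfies $f(p)=f(p+e)=p+f(e)$, so it is determined by $f(e)$. Also $(fg)(e)=g(f(e))=f(e)+g(e)$.
\end{proof}

\begin{lem}\label{lem:cover}
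If $Y$ is recurrent transitive, then there are an idempotent $e\in\N^*$ and an irreducible factor map $\pi:\bZ+e\to Y$.
\end{lem}

\begin{proof}
Let $\omega(y)=Y$. Then $H=\{p\in\N^*:py=y\}$ is a nonempty closed subsemigroup of $\N^*$. Choose an idempotent $e$ in a minimal left ideal of $H$; that ideal is $H+e$. Put $\pi(p)=py$ for $p\in\bZ+e$. This morphism is onto, since $(q+e)y=qy$ for all $q\in\bZ$.

Suppose that a subsystem $Z$ is mapped onto $Y$, and pick $p\in Z$ with $py=y$. Then $p\in H$ and $p=p+e\in H+e$. Minimality gives $e\in H+p\subset Z$, so $Z=\bZ+e$.
\end{proof}

\section{Systems over the universal minimal system}

Fix a minimal left ideal $M\subset\N^*$ of $\bZ$ and an idempotent $z\in M$. Then $M=\bZ+z$ is the universal minimal system, and Lemma \ref{lem:ideal} applies to it.

A \emph{system over $M$} is a system $X$ together with a factor map $\rho:X\to M$. We use the letter $\rho$ for all of these maps. A morphism $f$ between two such systems is \emph{over $M$} if $\rho\circ f=\rho$. The \emph{fibre product} of $X$ and $Y$ is
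\[
X\times_MY=\{(x,y)\in X\times Y:\rho(x)=\rho(y)\},
\]
which is again a system over $M$.

A \emph{section} of $X$ is a morphism $\sigma:M\to X$ with $\rho\circ\sigma=\id_M$. We call $X$ \emph{ample} if $\rho$ is an open map and the union of the images of all sections is dense in $X$.

For a nonempty finite set $A$, let $B_A=M\times A^\Z$, where $A^\Z$ is the full shift and $\rho$ is the first projection. The transitivity in the next lemma is an instance of Furstenberg's theorem that full shifts are disjoint from minimal systems \cite{F67}. Our use of periodic points is also inspired by that theorem.

\begin{lem}\label{lem:bernoulli}
The system $B_A$ is ample and recurrent transitive.
\end{lem}

\begin{proof}
The projection is open. Let $m\in M$ and let $w\in A^\Z$ be periodic. The map $p\mapsto pw$ is a morphism from $M$ to the orbit of $w$. After composing with a power of $T$, we may assume that it sends $m$ to $w$. Its graph is then the image of a section through $(m,w)$. Periodic points are dense in $A^\Z$, so $B_A$ is ample.

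Now choose $w\in A^\Z$ with the following property. For each nonempty word $v$, each $i\in\Z$ and each $n\in\N$, the word $v^n$ occurs in $w$ at a position that is larger than $n$ and congruent to $i$ modulo the length of $v$. There are countably many requirements, so they can be met on disjoint intervals.

Let $U\subset M$ be nonempty and open, and let $[v]$ be the cylinder of a word $v$ of length $\ell$ at position $0$. Choose $i$ with $T^iz\in U$. A minimal point for $T$ is also minimal for $T^\ell$, so $\{j\in\Z:T^{i+\ell j}z\in U\}$ has bounded gaps. The set $\{j\in\N:T^{i+\ell j}w\in[v]\}$ contains arbitrarily long intervals. Hence the orbit of $(z,w)$ enters $U\times[v]$ at arbitrarily large times. Every nonempty open subset of $B_A$ contains a translate of such a set, so $\omega((z,w))=B_A$.
\end{proof}

\begin{lem}\label{lem:ample}
Let $\pi:X\to Y$ be an irreducible factor map over $M$. If $Y$ is ample, then so is $X$.
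\end{lem}

\begin{proof}
By Lemma \ref{lem:ideal}(2), every section of $Y$ lifts to a section of $X$. So the closure of the union of the images of the sections of $X$ is a subsystem that is mapped onto $Y$. By irreducibility it equals $X$.

We next show that $\pi(U)$ has nonempty interior for every nonempty open $U\subset X$. Choose a nonempty open $V$ with $\overline V\subset U$. The set $X\setminus\bigcup_{n\in\Z}T^nV$ is closed, invariant and different from $X$. Its image therefore misses a nonempty open subset of $Y$. That open set is covered by the countably many closed sets $T^n\pi(\overline V)$. By the Baire category theorem, $\pi(\overline V)$ has nonempty interior.

Since $Y$ is ample, it follows that $\rho:X\to M$ also sends nonempty open sets to sets with nonempty interior. Let $x\in U$ with $U$ open, and choose an open $V$ with $x\in V\subset\overline V\subset U$. If an open set $O\subset M$ meets $\rho(V)$, then
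\[
O\cap\rho(V)=\rho\bigl(V\cap\rho^{-1}(O)\bigr)
\]
has nonempty interior. Thus $\rho(\overline V)=\overline{\rho(V)}$ is the closure of its interior. As $M$ is extremally disconnected, $\rho(\overline V)$ is open. Hence $\rho(U)$ is a neighbourhood of $\rho(x)$, and $\rho$ is open.
\end{proof}

\begin{lem}\label{lem:pullback}
Let $X$ and $Y$ be ample, and let $\pi:X\to X'$ be an irreducible factor map over $M$. Then
\[
\pi\times\id:X\times_MY\to X'\times_MY
\]
is an irreducible factor map.
\end{lem}

\begin{proof}
The map is clearly onto. Let $Z$ be a subsystem that is mapped onto $X'\times_MY$. For a section $\sigma$ of $Y$, put
\[
Z_\sigma=\{x\in X:(x,\sigma(\rho(x)))\in Z\}.
\]
This set is closed and invariant. For each $x'\in X'$ the point $(x',\sigma(\rho(x')))$ has a preimage in $Z$, so $\pi(Z_\sigma)=X'$. Hence $Z_\sigma=X$ for every $\sigma$.

Let $U\subset X$ and $V\subset Y$ be open sets such that $U\times V$ meets $X\times_MY$. Since $\rho(U)$ is open, $V\cap\rho^{-1}(\rho(U))$ is a nonempty open subset of $Y$. So it contains $\sigma(m)$ for some section $\sigma$ and some $m\in M$. Then $m=\rho(x)$ for some $x\in U$, and $(x,\sigma(m))\in Z\cap(U\times V)$. Thus $Z$ is dense, and $Z=X\times_MY$.
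\end{proof}

Call a system over $M$ \emph{almost Bernoulli} if it has an irreducible factor map over $M$ onto some $B_A$.

\begin{prop}\label{prop:class}
Let $X$ and $Y$ be almost Bernoulli.
\begin{enumerate}
\item The fibre product $X\times_MY$ is almost Bernoulli.
\item The system $X$ is recurrent transitive.
\item There is a factor map over $M$ onto $X$ from an almost Bernoulli system of the form $\bZ+e$, where $e\in\N^*$ is an idempotent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X\to B_A$ and $Y\to B_{A'}$ be irreducible factor maps over $M$.

(1) All four systems are ample by Lemmas \ref{lem:bernoulli} and \ref{lem:ample}. By Lemma \ref{lem:pullback}, both maps in
\[
X\times_MY\longrightarrow B_A\times_MY\longrightarrow B_A\times_MB_{A'}\cong B_{A\times A'}
\]
are irreducible.

(2) Choose $b\in B_A$ with $\omega(b)=B_A$, and let $x\in X$ be a preimage of $b$. Then $\omega(x)$ is mapped onto $B_A$, so $\omega(x)=X$.

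(3) By (2) and Lemma \ref{lem:cover}, there is an irreducible factor map $\bZ+e\to X$. Composing it with $X\to B_A$ makes $\bZ+e$ an almost Bernoulli system over $M$.
\end{proof}

\section{Realization of finite semigroups in $\bN$}

Let $K(\bN)$ denote the smallest ideal of $\bN$. It is the set of minimal points of the system $\N^*$. An ultrafilter belongs to $\overline{K(\bN)}$ if and only if all its members are piecewise syndetic \cite[Corollary 4.41]{HS12}.

\begin{thm}\label{thm:rees}
Every iterated Rees monoid is isomorphic to a subsemigroup of $\N^*$ contained in $\overline{K(\bN)}$.
\end{thm}

\begin{proof}
Call an endomorphism $f$ of a system over $M$ \emph{degenerate} if $\rho(x)=\rho(x')$ implies $f(x)=f(x')$. We prove the following by induction on the number of Rees extensions.

\medskip
\textbf{Claim.} For every iterated Rees monoid $N$ there is an almost Bernoulli system $X=\bZ+e$, with $e\in\N^*$ idempotent, such that $N$ is isomorphic to a monoid of nondegenerate endomorphisms of $X$ over $M$.

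\medskip
For the trivial monoid, apply Proposition \ref{prop:class}(3) to $B_{\{0,1\}}$ and take the identity map. It is nondegenerate because $\rho$ is not injective.

Suppose that $N$ has been realized on $X$. Let $N'$ be the Rees extension of $N$ given by $P:\Lambda\times I\to N$. Let $A$ be $\Lambda$ with one new symbol added, and consider
\[
Y=\bigl\{((x_i)_{i\in I},x,w)\in X^I\times X\times A^\Z:\ \rho(x_i)=\rho(x)\text{ for all }i\in I\bigr\}.
\]
This is the fibre product of $|I|+1$ copies of $X$ with $B_A$. By Proposition \ref{prop:class}, there are an almost Bernoulli system $X'=\bZ+e'$, with $e'\in\N^*$ idempotent, and a factor map $\pi:X'\to Y$ over $M$.

For $i\in I$, let $u_i:X'\to X$ be $\pi$ followed by the projection to the coordinate $x_i$. Each $u_i$ is onto. Moreover,
\begin{equation}\label{eq:onto}
(u_i,u_{i'}):X'\to X\times_MX\ \text{ is onto whenever }i\neq i'.
\end{equation}

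For $\lambda\in\Lambda$, let $\bar\lambda\in A^\Z$ be the constant sequence with value $\lambda$. Each $P(\lambda,i)$ is an endomorphism of $X$ over $M$, so
\[
x\longmapsto\bigl((P(\lambda,i)(x))_{i\in I},\,x,\,\bar\lambda\bigr)
\]
is a morphism from $X$ to $Y$ over $M$. By Lemma \ref{lem:ideal}(2), it lifts to a morphism $y_\lambda:X\to X'$. The last two coordinates show that the maps $y_\lambda$ are injective, have pairwise disjoint images, and are not onto. The first coordinates show that
\[
y_\lambda u_i=P(\lambda,i).
\]

Define $\Phi(1)=\id_{X'}$ and $\Phi(i,n,\lambda)=u_i\,n\,y_\lambda$. These are endomorphisms of $X'$ over $M$. The map $\Phi$ is a homomorphism, since
\[
(u_i\,n\,y_\lambda)(u_{i'}\,n'\,y_{\lambda'})=u_i\,\bigl(nP(\lambda,i')n'\bigr)\,y_{\lambda'}.
\]
Each $u_iny_\lambda$ is nondegenerate, because $u_i$ is a factor map over $M$, $n$ is nondegenerate and $y_\lambda$ is injective. The identity of $X'$ is also nondegenerate.

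It remains to see that $\Phi$ is injective. No $u_iny_\lambda$ is onto, so none equals $\id_{X'}$. Suppose that $u_iny_\lambda=u_{i'}n'y_{\lambda'}$. Comparing images gives $\lambda=\lambda'$, and then $u_in=u_{i'}n'$ because $y_\lambda$ is injective. If $i\neq i'$, then \eqref{eq:onto} gives $n(x)=n'(x')$ whenever $\rho(x)=\rho(x')$. This would make $n$ degenerate. So $i=i'$, and $n=n'$ because $u_i$ is onto. The Claim follows.

\medskip
By the Claim and Lemma \ref{lem:ideal}(3), $N$ embeds in $(X,+)$. The system $X$ is ample, and the image of a section is a minimal subsystem. Hence the minimal points are dense in $X$, and $X\subset\overline{K(\bN)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:embed}]
By Theorem \ref{thm:zel}, a finite subsemigroup of $\bN$ is aperiodic. So it satisfies an identity $s^n=s^{n+1}$, and so does each of its homomorphic images. This proves the necessity in Theorem \ref{thm:main}. The sufficiency, and Theorem \ref{thm:embed}, follow from Proposition \ref{prop:synthesis} and Theorem \ref{thm:rees}.
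\end{proof}

\begin{rem}
(1) The idempotents in our semigroups lie in $\overline{K(\bN)}$. So their members are quasi-central sets, and in particular C-sets (see \cite{L12}).

(2) By Sch\"utzenberger's theorem \cite{S65}, a set $L$ of nonempty words over a finite alphabet is star-free if and only if it is recognized by a finite aperiodic semigroup. Theorem \ref{thm:main} therefore has the following form. The language $L$ is star-free if and only if there are ultrafilters $p_a$, one for each letter, that generate a finite subsemigroup of $\bN$, and a set $E\subset\N$, such that
\[
a_1\cdots a_k\in L\iff E\in p_{a_1}+\dots+p_{a_k}.
\]
Indeed, a homomorphism from a free semigroup lifts through any surjective homomorphism, and any two disjoint finite subsets of $\bN$ are separated by a clopen set.
\end{rem}

\section{Obstructions to embedding}

The first obstruction is well known \cite[Corollary 6.20]{HS12}: if $\bZ+p$ and $\bZ+q$ intersect, then $p\in\bZ+q$ or $q\in\bZ+p$.

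\begin{proof}[Proof of Corollary \ref{cor:regular}]
Sufficiency is contained in Theorem \ref{thm:embed}. Conversely, let $S$ be a finite regular subsemigroup of $\bN$. It is aperiodic by Theorem \ref{thm:zel}. Suppose that the principal left ideals of $p$ and $q$ in $S$ intersect. By the fact just quoted, we may assume that $p=r+q$ with $r\in\bZ$. Choose $x\in S$ with $q+x+q=q$. Then $p+x+q=p$, so $p\leq_\gL q$ in $S$.
\end{proof}

The second obstruction is of a different kind.

\begin{lem}\label{lem:cycle}
Let $a,b,d\in\bZ$ and $m_i\in\bZ$ for $i\in\Z/3\Z$. Suppose that $d+m_i$ does not depend on $i$, and that $m_i+b=m_{i+1}+a$ for all $i$. Then $m_0+a=m_1+a$.
\end{lem}

\begin{proof}
Put $q_i=m_i+a$, and suppose that some set $E\subset\Z$ belongs to $q_0$ but not to $q_1$. The morphism $p\mapsto p\mathbf 1_E$ from $\bZ$ to $\{0,1\}^\Z$ separates $q_0$ from $q_1$, and hence $n+q_0$ from $n+q_1$ for every $n\in\Z$. Compose it with a continuous injection of $\{0,1\}^\Z$ into $[0,1]$. This gives a continuous $\varphi:\bZ\to[0,1]$ with $\varphi(n+q_0)\neq\varphi(n+q_1)$ for all $n\in\Z$.

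The set $O=\{p\in\bZ:\varphi(p+a)<\varphi(p+b)\}$ is open, so $\overline O$ is clopen. The three limits $d\text{-}\lim_n(n+m_i)=d+m_i$ coincide. Hence there is $n\in\Z$ such that the three points $n+m_i$ all lie in $\overline O$ or all lie outside it. In the first case $\varphi(n+q_i)\leq\varphi(n+q_{i+1})$ for every $i$. In the second case the reverse inequalities hold. Either way the three values are equal, a contradiction.
\end{proof}

\begin{prop}\label{prop:sharp}
There are a finite aperiodic $\gR$-unambiguous semigroup and a finite aperiodic $\gL$-unambiguous semigroup, neither of which embeds in $\bN$.
\end{prop}

\begin{proof}
For the first, adjoin a zero to the two-element semigroup with $xy=y$. The result is regular, aperiodic and $\gR$-unambiguous, but not $\gL$-unambiguous. So Corollary \ref{cor:regular} applies.

For the second, let $V$ be the set of restrictions of translations of $\Z/3\Z$ to proper subsets, including the empty set. Here the product is $st=s\circ t$. Every $s\in V$ satisfies $s^3=s^4$. We use a variant of the Rhodes expansion of $V$ (see \cite{B84}). Let $S$ consist of the pairs $(s,C)$, where $s\in V$ and $C$ is a chain of proper subsets of $\Z/3\Z$ whose least member is $\dom s$. Define
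\[
(s,C)(t,D)=\bigl(st,\ \{t^{-1}(c):c\in C\}\cup D\bigr).
\]
This is an associative product on $S$. The powers of each element are eventually constant, so $S$ is aperiodic.

We claim that $(s,C)\leq_\gL(t,D)$ if and only if $D$ is a final segment of $C$. Necessity is clear, since each $t^{-1}(c)$ is contained in the least member of $D$. For sufficiency, multiply $(t,D)$ on the left by
\[
\bigl(st^{-1},\ \{t(c):c\in C,\ c\subset\dom t\}\bigr).
\]
Any two final segments of a chain are nested, so $S$ is $\gL$-unambiguous.

For $s\in V$ write $\hat s=(s,\{\dom s\})$. Let $m_i$ be translation by $i$ restricted to $\{0,1\}$. Let $a$ and $b$ be the translations by $0$ and $1$ restricted to $\{0\}$, and let $d$ be the empty map. Then
\[
\hat d\hat m_i=(d,\{\emptyset,\{0,1\}\}),\qquad
\hat m_i\hat b=\hat m_{i+1}\hat a,\qquad
\hat m_0\hat a\neq\hat m_1\hat a.
\]
By Lemma \ref{lem:cycle}, $S$ does not embed in $\bZ$.
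\end{proof}

\section{Finite sums with a prescribed multiplication table}

We finish by running the Galvin--Glazer argument with finitely many ultrafilters at once. Compare \cite{Z21b} for Ramsey statements derived from the earlier examples.

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
By Proposition \ref{prop:synthesis} and Theorem \ref{thm:rees}, both assertions follow if we find the partition for every finite semigroup $S$ that has an embedding $s\mapsto p_s$ into $\overline{K(\bN)}$. Since the $p_s$ are distinct, there is a partition $\N=\bigcup_{s\in S}A_s$ with $A_s\in p_s$.

Given a finite colouring, choose monochromatic sets $C_s\subset A_s$ with $C_s\in p_s$. Put
\[
D_s=\{x\in C_s:\ -x+C_{st}\in p_t\text{ for all }t\in S\}.
\]
Since $C_{st}\in p_s+p_t$ for every $t$, we have $D_s\in p_s$. We also have
\begin{equation}\label{eq:star}
-x+D_{st}\in p_t\qquad\text{for all }x\in D_s\text{ and }t\in S.
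\end{equation}
Indeed, $-x+C_{st}\in p_t$. For each $u\in S$ we have $-x+C_{stu}\in p_{tu}=p_t+p_u$, which means that $\{y:-(x+y)+C_{stu}\in p_u\}\in p_t$. The intersection of these finitely many sets is $-x+D_{st}$.

We choose the progressions by induction on $n$, keeping
\[
P_{s_1,n_1}+\dots+P_{s_k,n_k}\subset D_{s_1\cdots s_k}
\]
for all progressions chosen so far. At stage $n$, let $E_s$ be the union of these sumsets over all choices with $n_1<\dots<n_k<n$ and $s_1\cdots s_k=s$. It is a finite subset of $D_s$. By \eqref{eq:star}, for each $t\in S$ the set
\[
D_t\cap\bigcap_{s\in S}\ \bigcap_{x\in E_s}(-x+D_{st})
\]
belongs to $p_t$. It is therefore piecewise syndetic, and by van der Waerden's theorem it contains an $n$-term arithmetic progression. Take this progression as $P_{t,n}$. The required inclusions then hold for $n_k\leq n$, which completes the induction.
\end{proof}

\begin{thebibliography}{99}

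\bibitem{B84} J.-C. Birget, \emph{Iteration of expansions---unambiguous semigroups}, J. Pure Appl. Algebra 34 (1984), 1--55.

\bibitem{B88} J.-C. Birget, \emph{The synthesis theorem for finite regular semigroups, and its generalization}, J. Pure Appl. Algebra 55 (1988), 1--79.

\bibitem{CS15} A. Costa and B. Steinberg, \emph{The Sch\"utzenberger category of a semigroup}, Semigroup Forum 91 (2015), 543--559.

\bibitem{F67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{G58} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. 2 (1958), 482--489.

\bibitem{HS12} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification: Theory and Applications}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HSZ03} N. Hindman, D. Strauss and Y. Zelenyuk, \emph{Large rectangular semigroups in Stone--\v{C}ech compactifications}, Trans. Amer. Math. Soc. 355 (2003), 2795--2812.

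\bibitem{L12} J. Li, \emph{Dynamical characterization of C-sets and its application}, Fund. Math. 216 (2012), 259--286.

\bibitem{RA73} J. Rhodes and D. Allen, Jr., \emph{Synthesis of the classical and modern theory of finite semigroups}, Adv. Math. 11 (1973), 238--266.

\bibitem{RS09} J. Rhodes and B. Steinberg, \emph{The q-theory of Finite Semigroups}, Springer, New York, 2009.

\bibitem{S65} M. P. Sch\"utzenberger, \emph{On finite monoids having only trivial subgroups}, Information and Control 8 (1965), 190--194.

\bibitem{S92} D. Strauss, \emph{$\N^*$ does not contain an algebraic and topological copy of $\bN$}, J. London Math. Soc. (2) 46 (1992), 463--470.

\bibitem{Z97} Y. Zelenyuk, \emph{Finite groups in $\bN$ are trivial}, Semigroup Forum 55 (1997), 131--132.

\bibitem{Z01} Y. Zelenyuk, \emph{On subsemigroups of $\bN$ and absolute coretracts}, Semigroup Forum 63 (2001), 457--465.

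\bibitem{Z21a} Y. Zelenyuk, \emph{Elements of order $2$ in $\bN$}, Fund. Math. 252 (2021).

\bibitem{Z21b} Y. Zelenyuk, \emph{Finite semigroups in $\bN$ and Ramsey theory}, Bull. London Math. Soc. 53 (2021).

\bibitem{Z22} Y. Zelenyuk, \emph{Elements of finite order in $\bN$}, Adv. Math. 408 (2022).

\end{thebibliography}

\end{document}
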